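\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage[noadjust]{cite}
\usepackage{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title{Bi-Lipschitz Pieces between Manifolds: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G.~C.~David proved that a Lipschitz map between Ahlfors $s$-regular, linearly locally contractible, oriented $d$-manifolds splits into boundedly many bi-Lipschitz pieces and a set with small image, provided that the weak tangents of the target are manifolds. We give a short proof of this theorem from the covering lemma and elementary degree theory. It needs no Gromov--Hausdorff limits, no homology manifolds, and neither the David--Semmes stopping-time construction nor the Bonk--Kleiner theorem. The proof also removes the assumptions on weak tangents and orientability, and gives constants that depend only on the data, with a bi-Lipschitz constant of the optimal order.
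\end{abstract}

\tableofcontents

\section{Introduction}

A Lipschitz map may fold its domain many times and may crush parts of it. For some pairs of metric measure spaces, nothing worse can happen: after discarding a set whose image is small, one can cut the domain into a controlled number of pieces on which the map is bi-Lipschitz.

The first quantitative results in this direction, for maps between Euclidean spaces, are due to G.~David \cite{Da88} and Jones \cite{Jo88}. Schul \cite{Sc09} allowed arbitrary metric targets, and Meyerson \cite{Me13} and Li \cite{Li15} treated Carnot groups. Semmes \cite{Se00} developed the method of \cite{Da88} into a general criterion, which G.~C.~David \cite{GCD16} verified for maps between metric manifolds. No differentiation theory is available in that setting, and the spaces may have no rectifiable curves.

The purpose of this paper is to give a simpler proof of the main theorem of \cite{GCD16}. We obtain it in the following stronger form.

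\begin{thm}\label{main}
Let $s>0$ and $d\in\mathbb{N}$, and let $X$ and $Y$ be complete metric spaces that are Ahlfors $s$-regular, linearly locally contractible, topological $d$-manifolds. Let $z:I_0\to Y$ be a Lipschitz map on a dyadic $0$-cube $I_0\subset X$, and let $0<\epsilon<1$.

Then $z$ is $M$-bi-Lipschitz on each of $l$ Borel sets $E_1,\dots,E_l\subset I_0$ that satisfy
$$ \Big|z\Big(I_0\setminus\bigcup_{i=1}^l E_i\Big)\Big|<\epsilon|I_0|. $$
One can take $M\leq C/\epsilon$ and $\log l\leq C\epsilon^{-2s-2}\log(2/\epsilon)$, where $C$ depends only on the Lipschitz constant of $z$ and the data of $X$ and $Y$.
\end{thm}

The terminology is explained in Subsections \ref{definitions} and \ref{cubes}. Theorem 1.1 of \cite{GCD16} assumes in addition that $X$ and $Y$ are oriented and that all weak tangents of $Y$ are $d$-manifolds. Its constants are not explicit, and they depend on the space $Y$ itself.

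\subsection{Definitions}\label{definitions}

Manifolds have no boundary. We write $d_X$ and $d_Y$ for the metrics and $|\cdot|$ for $s$-dimensional Hausdorff outer measure. A ball $B=B(x,r)$ is open and comes with a specified center and radius, and $\lambda B=B(x,\lambda r)$. A map is \emph{$M$-bi-Lipschitz} if it multiplies each distance by a factor in $[M^{-1},M]$.

\begin{definition}
A metric space is \emph{Ahlfors $s$-regular}, with constant $C_0\geq1$, if each closed ball whose radius $r$ is at most the diameter of the space has measure between $C_0^{-1}r^s$ and $C_0r^s$.
\end{definition}

In a complete Ahlfors regular space, closed bounded sets are compact.

\begin{definition}
A metric space is \emph{linearly locally contractible} (LLC), with constants $L\geq1$ and $r_0>0$, if the inclusion $B\to LB$ is null-homotopic for each ball $B$ of radius less than $r_0$.
\end{definition}

We use the same constants for $X$ and $Y$, and call $d,s,C_0,L,r_0$ the \emph{data}. The letter $C$ denotes constants that depend only on the data and may vary from line to line.

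\subsection{Dyadic cubes}\label{cubes}

We use the cubes of \cite[Section 2.3]{Se00}, as does \cite{GCD16}. Only the single cube $I_0$ will appear. All we need to know is that it is measurable and that, after $C_0$ is enlarged in a controlled way, $\diam I_0$ and $|I_0|$ lie in $[C_0^{-1},C_0]$ and
\begin{equation}\label{boundary}
|\{x\in I_0: B(x,\kappa)\not\subset I_0\}|\leq C_0\kappa^{1/C_0}|I_0|\qquad\text{for all }\kappa>0.
\end{equation}
We may assume that $r_0\leq C_0^{-1}$. Then open balls of radius $r\leq r_0$ in $X$ have measure at least $C_0^{-1}r^s$. The upper bound $C_0r^s$ holds for all radii in both spaces.

\subsection{Background and method}

The proof in \cite{GCD16} has two parts. The first is Semmes's criterion \cite[Theorem 10.1]{Se00}, which rests on a long stopping-time construction. The second verifies the hypothesis of that criterion by contradiction. One takes a Gromov--Hausdorff limit of counterexamples, proves that the limit of the domains is an LLC homology manifold, applies a theorem of Bonk and Kleiner \cite[Theorem 3.4]{BK02} to the limit map, and carries degree information back to the sequence. The Bonk--Kleiner theorem requires a Euclidean target, which is the reason for the assumption on weak tangents.

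More recently, Bate \cite{Ba24} found a short proof of a qualitative version of Semmes's criterion, due to Bate and Li \cite{BL17}. It gives countably many pieces without bounds, and it does not concern the second part. We know of no earlier alternative proof of the theorem of \cite{GCD16}.

We replace both parts by an argument about the given map at a given scale. Call two points \emph{twins} if they have the same image.
\begin{enumerate}[(1)]
\item By the maximal inequality, outside a set with small image the fibers of $z$ have boundedly many points, and preimages of small balls have small components (Lemma \ref{goodset}).
\item Call a ball good if the remaining points that have no twin at its scale are nearly dense in it. A finite fiber determines only a few scales, so the bad balls have bounded total measure (Lemma \ref{packing}).
\item A map for which preimages of balls have small components has nonzero degree over some ball of definite size (Lemma \ref{nonzero}). In a good ball, a point with no twin transfers this degree to the center, and a lower distance bound follows (Proposition \ref{key}).
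\item A greedy coloring of the bad balls produces the sets $E_i$.
\end{enumerate}
Apart from the properties of $I_0$ above, we quote only textbook facts: the $5r$-covering lemma, the covering dimension of a manifold, and basic singular homology.

Several of the ideas are borrowed. That lower distance bounds follow when images contain balls and overlap little is due to G.~David \cite{Da88}. The scheme of summing over bad scales, discarding the points that see too many, and coding the rest is that of Jones \cite{Jo88}; our coloring is the one familiar from the Besicovitch covering theorem. The volume count in (1) is a pointwise form of \cite[Lemma 12.6]{DS97}, and finiteness of fibers is also exploited in \cite{Ba24}. The transfer of degree in (3) is a fixed-scale version of the way the limit map is shown to be open in \cite{GCD16}; see \cite{BOT06, DKK18} for related qualitative results. Lemma \ref{nonzero}, which is what allows us to avoid limits, uses the classical nerve construction and the usual induction over skeleta in LLC spaces, as in \cite{Pe90, Se96}.

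\begin{rmk}
The bound $M\leq C/\epsilon$ has the optimal order. For $\epsilon\leq1/2$, consider $z(x)=(2\epsilon x_1,x_2,\dots,x_d)$ on $[0,1)^d$. Some $E_i$ must have positive measure. It then contains two points on a line parallel to the first axis, so $M\geq1/(2\epsilon)$.
\end{rmk}

\begin{rmk}
Of the manifold $Y$ we use only two metric properties: the upper bound on the measure of balls, and the fact that points of $B(y,t/L)$ can be joined to $y$ by paths in $B(y,t)$ when $t<r_0$. So the relaxed hypotheses on $Y$ mentioned in the introduction of \cite{GCD16} are covered as well.
\end{rmk}

\section{The main tools}\label{tools}

In this section $\Omega\subset X$ is open and $f:\Omega\to Y$ is continuous. We write $U\Subset\Omega$ if $\overline U$ is a compact subset of $\Omega$. For $p\in\Omega$ and $t>0$, let
$$ U(p,t)=\text{the component of } f^{-1}\big(B(f(p),t)\big)\text{ that contains }p. $$
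This is an open set, because $X$ is locally connected.

\subsection{Degree modulo two}

Homology is singular homology with coefficients in $\mathbb{Z}_2$. Let $Z$ be a compact subset of a $d$-manifold $W$. By \cite[Lemma 3.27]{Ha02}, a class in $H_d(W,W\setminus Z)$ is determined by its images in the groups $H_d(W,W\setminus\{y\})\cong\mathbb{Z}_2$, $y\in Z$, and there is a class $[W]_Z$ for which all these images are nonzero.

If $U\subset\Omega$ is open and $F=U\cap f^{-1}(y)$ is compact, the \emph{degree} of $f|_U$ over $y$ is
$$ \mu(y,U)=f_*[U]_F\in H_d(Y,Y\setminus\{y\})\cong\mathbb{Z}_2. $$
Its standard properties are the following (compare \cite[VIII.4]{Do72}).
\begin{enumerate}[(D1)]
\item The degree depends on $U$ only through $F$. It vanishes if $F$ is empty, and it is additive when $F$ is split into finitely many disjoint compact sets.
\item If $U\Subset\Omega$, then $\mu(\cdot,U)$ is locally constant on $Y\setminus f(\partial U)$.
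\end{enumerate}
Indeed, (D1) follows from excision. For (D2), take a small closed coordinate ball $Z$ that misses $f(\partial U)$. The degrees over its interior points are the images, under isomorphisms, of the single class $f_*[U]_{U\cap f^{-1}(Z)}\in H_d(Y,Y\setminus Z)$.

\begin{lemma}\label{components}
Suppose that $f$ is $1$-Lipschitz, $0<t<r_0$, and $B(p,t)\subset\Omega$.
\begin{enumerate}[\normalfont (i)]
\item We have $B(p,t/L)\subset U(p,t)$.
\item If $U(p,t)\Subset\Omega$, then $\mu(\cdot,U(p,t))$ is constant on $B(f(p),t/L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In either space, each point of a ball of radius $t/L$ is joined to the center by a path in the concentric ball of radius $t$. In $X$ this gives (i). In $Y$ it gives (ii), by (D2) and the fact that $f(\partial U(p,t))$ misses $B(f(p),t)$.
\end{proof}

\subsection{Finding a component of nonzero degree}

The next lemma is the topological core of the proof. The idea is to factor a map close to the identity through a $d$-dimensional complex built from $f$. Some $d$-simplex must then be covered with nonzero degree, and over that simplex the map to the complex factors through $f$.

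\begin{lemma}\label{nonzero}
There is a constant $A\geq2$, depending only on $d$ and $L$, with the following property. Suppose that $0<r<r_0$, $t>0$, $B(x,2r)\subset\Omega$, and
$$ \diam U(p,2t)\leq r/A\qquad\text{for all }p\in B(x,r). $$
Then $\mu(f(p),U(p,t))=1$ for some $p\in B(x,r)$.
\end{lemma}
\begin{proof}
Put $B=B(x,r)$, $S=\overline B(x,r/2)$, and $\eta=r/A$. For $p\in B$ we have $U(p,t)\Subset\Omega$, so the degree in the statement is defined. In this proof the constants $C$ depend only on $d$ and $L$. We choose $A$ so that each of the finitely many lengths $C\eta$ that occur is less than $r/2$. In particular, the LLC condition applies at these lengths.

\medskip\noindent\emph{Step 1: A map $\phi$ from $B$ to a $d$-dimensional complex.}
Since $Y$ has covering dimension $d$ (see \cite{En78}), it has a locally finite cover by relatively compact open sets $W_i$ of diameter less than $t$, with no point in more than $d+1$ of them. Take a partition of unity $\{\psi_i\}$ with $W_i=\{\psi_i>0\}$, and let $V_i$ be the open $t$-neighborhood of $W_i$.

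Consider the pairs $v=(i,D)$ such that $D$ is a component of $f^{-1}(V_i)$ and the open set
$$ O_v=D\cap f^{-1}(W_i) $$
meets $B$. There are finitely many such pairs, because $f(\overline B)$ meets finitely many $W_i$, and each compact set $\overline B\cap f^{-1}(\overline{W_i})$ meets finitely many $D$. For $p\in O_v$ we have $B(f(p),t)\subset V_i\subset B(f(p),2t)$, and therefore
\begin{equation}\label{sandwich}
U(p,t)\subset D\subset U(p,2t).
\end{equation}
Taking $p\in O_v\cap B$ shows that $\diam O_v\leq\eta$.

Let $P$ be the nerve of $\{O_v\}$: its vertices are the pairs $v$, and a set of vertices spans a simplex when the corresponding sets have a common point. Different sets $O_v$ with the same index $i$ are disjoint, so $\dim P\leq d$. Define $\phi_v$ to be $\psi_i\circ f$ on $D$ and $0$ elsewhere. This function is continuous on $\Omega$, since $\overline{W_i}\subset V_i$, and it is positive exactly on $O_v$. The functions $\phi_v$ sum to $1$ on $B$, so they are the barycentric coordinates of a map $\phi:B\to P$.

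\medskip\noindent\emph{Step 2: A map $g$ back to $X$.}
Send each vertex $v$ to a point $g(v)\in O_v$. We extend $g$ continuously over the skeleta of $P$ so that $\diam g(\sigma)\leq(6L)^k\eta$ for each closed $k$-simplex $\sigma$. This is possible because, inductively, $g(\partial\sigma)$ has diameter at most $2(6L)^{k-1}\eta$, and so $g|_{\partial\sigma}$ is null-homotopic in a ball of radius $3L(6L)^{k-1}\eta$. It follows that
\begin{equation}\label{near}
g(\sigma)\subset B(p,C\eta)\quad\text{whenever $v$ is a vertex of $\sigma$ and $p\in O_v$.}
\end{equation}
Thus $h=g\circ\phi$ moves points by less than $C\eta$. Let $P_0$ be the subcomplex formed by the closed simplices $\sigma$ with $x\notin g(\sigma)$. By \eqref{near}, $h$ is a composition of maps of pairs
$$ (B,B\setminus S)\xrightarrow{\ \phi\ }(P,P_0)\xrightarrow{\ g\ }(X,X\setminus\{x\}). $$

We claim that $h_*[B]_S\neq0$. To each singular $k$-simplex $\tau$ in $B$ of diameter less than $\eta$, for $k=0,\dots,d$ in turn, we assign a $(k+1)$-chain $T\tau$ in $X$, lying within $C\eta$ of $\tau$, such that
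$$ \partial T\tau=h\tau+\tau+T\partial\tau. $$
(The last term is absent if $k=0$.) Such a chain exists because, by induction, the right side is a reduced cycle in a ball of radius $C\eta$ about a point of $\tau$, and hence bounds in the ball $L$ times as large. By subdivision, $[B]_S$ is represented by a chain $c$ made of simplices of diameter less than $\eta$, with $\partial c$ in $B\setminus S$. Then $hc+c=\partial Tc+T\partial c$, and $T\partial c$ avoids $x$. So $hc$ and $c$ represent the same element of $H_d(X,X\setminus\{x\})$, namely the generator. This proves the claim.

\medskip\noindent\emph{Step 3: The degree of $f$.}
By Step 2, the class $\phi_*[B]_S\in H_d(P,P_0)$ is nonzero. A simplicial cycle representing it therefore contains a $d$-simplex $\sigma\not\subset P_0$. Let $q$ be the barycenter of $\sigma$. Since $\dim P\leq d$, the class has nonzero image in $H_d(P,P\setminus\{q\})$.

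Let $v_k=(i_k,D_k)$, $0\leq k\leq d$, be the vertices of $\sigma$, and put
$$ O=\bigcap_k O_{v_k},\qquad W=\bigcap_k W_{i_k}. $$
Because $x\in g(\sigma)$, \eqref{near} gives $O\subset S$. The $d+1$ indices $i_k$ are distinct, so all other $\psi_i$ vanish on $W$. Hence $\psi=(\psi_{i_0},\dots,\psi_{i_d})$ maps $W$ into $\sigma$, and $\phi=\psi\circ f$ on $O$. The set $Z=\psi^{-1}(q)$ is closed in $Y$, hence compact. The set $F=\phi^{-1}(q)=O\cap f^{-1}(Z)$ is closed in $S$, hence also compact. By the choice of $q$, the composition
$$ H_d(O,O\setminus F)\xrightarrow{\ f_*\ }H_d(W,W\setminus Z)\xrightarrow{\ \psi_*\ }H_d(P,P\setminus\{q\}) $$
is nonzero on $[O]_F$. Thus $f_*[O]_F\neq0$, and this class must have nonzero image at some point $y\in Z$. In other words, $\mu(y,O)=1$.

Finally, if $p\in O\cap f^{-1}(y)$, then $U(p,t)\subset\bigcap_kD_k$ by \eqref{sandwich}, and so $U(p,t)\cap f^{-1}(y)\subset O$. These sets $U(p,t)$ are components of the one set $f^{-1}(B(y,t))$. The compact set $O\cap f^{-1}(y)$ is therefore a finite disjoint union of sets $U(p,t)\cap f^{-1}(y)$, and by (D1) one of them has degree $1$.
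\end{proof}

\section{Setting up the proof of Theorem \ref{main}}\label{setup}

Dividing the metric of $Y$ by a constant $\Lambda\geq1$ replaces $r_0$ by $r_0/\Lambda$ and $\epsilon$ by $\epsilon/\Lambda^s$, so we may assume that $z$ is $1$-Lipschitz. From now on, $\Omega$ is the interior of $I_0$ and $f=z|_\Omega$. With $A$ as in Lemma \ref{nonzero}, fix
\begin{align*}
\kappa&=\min\Big\{\frac{r_0}{2},\Big(\frac{\epsilon}{4C_0}\Big)^{C_0}\Big\}, & K&=\frac{4\cdot5^sC_0}{\epsilon},\\
N&=2\lfloor2^sC_0K\rfloor+2, & \delta&=\frac1{24AL^2N^2}.
\end{align*}

Let $G$ be the set of $x\in I_0$ such that
\begin{equation}\label{G}
B(x,\kappa)\subset I_0\qquad\text{and}\qquad\big|z^{-1}(B(z(x),t))\big|\leq Kt^s\ \text{ for all }t>0.
\end{equation}
Both conditions pass to limits, the second by Fatou's lemma, so $G$ is closed.

\begin{lemma}\label{goodset}
We have $|z(I_0\setminus G)|\leq\epsilon|I_0|/2$. Moreover, for each $x\in G$:
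\begin{enumerate}[\normalfont (i)]
\item the fiber $f^{-1}(f(x))$ has fewer than $N$ points;
\item $U(x,t)\subset B(x,Nt)$ whenever $0<t\leq\kappa/N$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{boundary}, the points that fail the first condition in \eqref{G} have image of measure at most $\epsilon|I_0|/4$. If $x$ fails the second, then $z(x)$ is the center of a ball $B$ whose radius $t$ satisfies $Kt^s<|z^{-1}(B)|\leq|I_0|$. The $5r$-covering lemma \cite[Theorem 1.2]{He01} selects disjoint balls $B_k$ of this kind such that the balls $5B_k$ cover all these centers. The first assertion follows, since
$$ \sum_k|5B_k|\leq\frac{5^sC_0}{K}\sum_k|z^{-1}(B_k)|\leq\frac\epsilon4|I_0|. $$

Now let $x\in G$ and $t\leq\kappa$. There cannot be $N/2$ disjoint balls of radius $t$ that lie in $I_0$ and have centers in $f^{-1}(B(f(x),t))$. Their union would have measure at least $Nt^s/(2C_0)>K(2t)^s$ and would be mapped into $B(z(x),2t)$, contrary to \eqref{G}. Taking $t$ small gives (i). If (ii) failed, the connected set $U(x,t)$ would contain points at distances $0,2t,\dots,(N-2)t$ from $x$, and these would be the centers of $N/2$ such balls.
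\end{proof}

\begin{definition}\label{good}
Let $0<r\leq\kappa/6$. An \emph{$r$-twin} of $u\in G$ is a point $u'\in\Omega$ with
$$ f(u')=f(u)\qquad\text{and}\qquad\delta r\leq d_X(u,u')\leq6r. $$
A ball $B(x,r)$ with $x\in G$ is \emph{good} if, for every $p\in B(x,5r)$, the ball $B(p,\delta r)$ contains a point of $G$ that has no $r$-twin. Otherwise it is \emph{bad}.
\end{definition}

The following proposition will be proved in Section \ref{keyproof}.

\begin{prop}\label{key}
If $B(x,r)$ is good and $2r\leq d_X(x,x')\leq4r$, then
$$ d_Y(f(x),f(x'))\geq\frac r{2LN}. $$
\end{prop}

To use it, we must know that bad balls are rare. Let $\mathcal R=\{2^{-j}\kappa/6:j=0,1,2,\dots\}$. For each $r\in\mathcal R$, choose a maximal family of bad balls of radius $r$ whose centers are at mutual distance at least $r$. Each of these families is finite. Let $\mathcal B$ be their union.

\begin{lemma}\label{packing}
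We have $\sum_{B\in\mathcal B}|11B|\leq\Gamma|I_0|$, where $\Gamma=CN\delta^{-s}\log(1/\delta)$.
\end{lemma}
\begin{proof}
Let $B\in\mathcal B$ have radius $r$. Since $B$ is bad, there is $p_B\in5B$ such that every point of the (possibly empty) set $G\cap B(p_B,\delta r)$ has an $r$-twin. Put $B^*=B(p_B,\delta r/2)$. Then $B^*\subset6B\subset I_0$ and $|11B|\leq C\delta^{-s}|B^*|$. It therefore suffices to show that no point lies in more than $CN\log(1/\delta)$ of the balls $B^*$.

Consider finitely many $B\in\mathcal B$ for which the balls $B^*$ share a point $w$. At most $C$ of them have any given radius $r$, because their centers are $r$-separated and lie in $B(w,6r)$. It remains to count the radii.

Let $B(x_*,r_*)$ be one of these balls $B$ with the least radius. If another one has radius $r\geq12r_*/\delta$, then
$$ d_X(x_*,p_B)\leq d_X(x_*,w)+d_X(w,p_B)<6r_*+\delta r/2\leq\delta r. $$
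As $x_*\in G$, it follows that $x_*$ has an $r$-twin $u'$, so that $d_X(x_*,u')/6\leq r\leq d_X(x_*,u')/\delta$. By Lemma \ref{goodset}(i), all the radii thus lie in at most $N$ intervals of the form $[a,12a/\delta]$: one with $a=r_*$, and one for each point $u'\neq x_*$ in the fiber of $x_*$. Each such interval contains at most $1+\log_2(12/\delta)$ elements of $\mathcal R$.
\end{proof}

\begin{lemma}
Proposition \ref{key} implies Theorem \ref{main}.
\end{lemma}
\begin{proof}
Let $n=\lceil4\Gamma/\epsilon\rceil$, and let $E$ be the Borel set of points of $G$ that lie in $11B$ for at most $n$ balls $B\in\mathcal B$. By Lemma \ref{packing} and Chebyshev's inequality, $|G\setminus E|\leq\epsilon|I_0|/4$. Together with Lemma \ref{goodset}, this gives $|z(I_0\setminus E)|<\epsilon|I_0|$.

List the balls of $\mathcal B$ that meet $E$ in order of non-increasing radius. If $B'$ precedes $B$ and $5B'$ meets $5B$, then $B\subset11B'$. Since $B$ contains a point of $E$, there are at most $n-1$ such predecessors $B'$. We can therefore color the listed balls one at a time, using $n$ colors, so that $5B\cap5B'=\emptyset$ for distinct balls $B,B'$ of the same color.

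For $x\in E$, let $\chi(x)\subset\{1,\dots,n\}$ be the set of colors of the listed balls that contain $x$. Partition $E$ into $l\leq C\kappa^{-s}2^n$ Borel sets $E_i$ of diameter at most $\kappa/2$, on each of which $\chi$ is constant.

Let $x,x'$ be distinct points of $E_i$, and choose $r\in\mathcal R$ with $2r\leq d_X(x,x')\leq4r$. Suppose that $B(x,r)$ is bad. By maximality, $x$ lies in a ball $B\in\mathcal B$ of radius $r$, and then $x'\in5B\setminus B$. The color of $B$ thus belongs to $\chi(x)$ but not to $\chi(x')$, a contradiction. So $B(x,r)$ is good, and Proposition \ref{key} gives
$$ d_Y(z(x),z(x'))\geq\frac{d_X(x,x')}{8LN}. $$
Hence $z|_{E_i}$ is $M$-bi-Lipschitz with $M=8LN\leq C/\epsilon$. The bound on $l$ follows from $n\leq C\epsilon^{-2s-2}\log(2/\epsilon)$.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{keyproof}

Let $B(x,r)$ be good. Put
$$ t=\frac rN,\qquad r'=\frac t{2L},\qquad t'=\frac{r'}{6AN},\qquad\text{so that}\quad\delta r=\frac{t'}{2L}. $$
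Let $U=U(x,t)$. By Lemma \ref{goodset}(ii), $U\subset B(x,r)\Subset\Omega$. We will show that
\begin{equation}\label{ball}
f(U)\supset B(f(x),t/L).
\end{equation}

First we find nonzero degree somewhere near $x$. For each $p\in B(x,r')$, choose a point $u_p\in G\cap B(p,\delta r)$ with no $r$-twin. By Lemma \ref{components}(i),
\begin{equation}\label{inside}
B(u_p,\delta r)\subset B(p,t'/L)\subset U(p,t').
\end{equation}
The connected set $U(p,2t')$ thus contains $u_p$, and it is mapped into $B(f(u_p),3t')$. So Lemma \ref{goodset}(ii) gives
$$ U(p,2t')\subset U(u_p,3t')\subset B(u_p,3Nt'), $$
and $\diam U(p,2t')\leq6Nt'=r'/A$. Lemma \ref{nonzero}, applied with $r'$ and $t'$, now provides a point $p\in B(x,r')$ such that $U'=U(p,t')$ satisfies $\mu(f(p),U')=1$. Fix this $p$ and write $u=u_p$.

Next we transfer this degree to $U$. We have $U'\subset U$, because $U'$ is connected, contains the point $p\in B(x,t/L)\subset U$, and is mapped into $B(f(x),r'+t')\subset B(f(x),t)$. Since $u\in U$ has no $r$-twin and $\diam U\leq2r$, every preimage of $f(u)$ in $U$ lies in $B(u,\delta r)$, and hence in $U'$ by \eqref{inside}. By (D1) and Lemma \ref{components}(ii),
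$$ \mu(f(u),U)=\mu(f(u),U')=\mu(f(p),U')=1. $$
Moreover, $f(u)\in B(f(x),t/L)$, since $d_X(u,x)<\delta r+r'<t/L$. By Lemma \ref{components}(ii) again, $\mu(\cdot,U)=1$ on all of $B(f(x),t/L)$. This proves \eqref{ball}.

Finally, let $2r\leq d_X(x,x')\leq4r$, and choose $w\in G\cap B(x',\delta r)$ with no $r$-twin. Every point of $U\subset B(x,r)$ has distance between $\delta r$ and $6r$ from $w$. Hence $f(w)\notin f(U)$, and \eqref{ball} gives
$$ d_Y(f(x),f(x'))\geq d_Y(f(x),f(w))-\delta r\geq\frac tL-\delta r\geq\frac r{2LN}. $$
Proposition \ref{key}, and with it Theorem \ref{main}, is proved. \qed

\begin{thebibliography}{99}

\bibitem{Ba24} D.~Bate, \emph{Qualitative Lipschitz to bi-Lipschitz decomposition}, Anal. Geom. Metr. Spaces \textbf{12} (2024); arXiv:2404.01310.

\bibitem{BL17} D.~Bate and S.~Li, \emph{Characterizations of rectifiable metric measure spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{50} (2017), 1--37.

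\bibitem{BOT06} A.~Blokh, L.~Oversteegen, and E.~D.~Tymchatyn, \emph{On almost one-to-one maps}, Trans. Amer. Math. Soc. \textbf{358} (2006), 5003--5014.

\bibitem{BK02} M.~Bonk and B.~Kleiner, \emph{Rigidity for quasi-M\"obius group actions}, J. Differential Geom. \textbf{61} (2002), 81--106.

\bibitem{Da88} G.~David, \emph{Morceaux de graphes lipschitziens et int\'egrales singuli\`eres sur une surface}, Rev. Mat. Iberoamericana \textbf{4} (1988), 73--114.

\bibitem{DS97} G.~David and S.~Semmes, \emph{Fractured Fractals and Broken Dreams}, Oxford University Press, 1997.

\bibitem{GCD16} G.~C.~David, \emph{Bi-Lipschitz pieces between manifolds}, Rev. Mat. Iberoam. \textbf{32} (2016), 175--218; arXiv:1312.3911.

\bibitem{Do72} A.~Dold, \emph{Lectures on Algebraic Topology}, Springer, 1972.

\bibitem{DKK18} M.~Dymond, V.~Kalu\v{z}a, and E.~Kopeck\'a, \emph{Mapping $n$ grid points onto a square forces an arbitrarily large Lipschitz constant}, Geom. Funct. Anal. \textbf{28} (2018), 589--644.

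\bibitem{En78} R.~Engelking, \emph{Dimension Theory}, North-Holland, 1978.

\bibitem{Ha02} A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{He01} J.~Heinonen, \emph{Lectures on Analysis on Metric Spaces}, Springer, 2001.

\bibitem{Jo88} P.~W.~Jones, \emph{Lipschitz and bi-Lipschitz functions}, Rev. Mat. Iberoamericana \textbf{4} (1988), 115--121.

\bibitem{Li15} S.~Li, \emph{BiLipschitz decomposition of Lipschitz maps between Carnot groups}, Anal. Geom. Metr. Spaces \textbf{3} (2015), 231--243.

\bibitem{Me13} W.~Meyerson, \emph{Lipschitz and bilipschitz maps on Carnot groups}, Pacific J. Math. \textbf{263} (2013), 143--170.

\bibitem{Pe90} P.~Petersen, \emph{A finiteness theorem for metric spaces}, J. Differential Geom. \textbf{31} (1990), 387--395.

\bibitem{Sc09} R.~Schul, \emph{Bi-Lipschitz decomposition of Lipschitz functions into a metric space}, Rev. Mat. Iberoam. \textbf{25} (2009), 521--531.

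\bibitem{Se96} S.~Semmes, \emph{Finding curves on general spaces through quantitative topology, with applications to Sobolev and Poincar\'e inequalities}, Selecta Math. (N.S.) \textbf{2} (1996), 155--295.

\bibitem{Se00} S.~Semmes, \emph{Measure-preserving quality within mappings}, Rev. Mat. Iberoamericana \textbf{16} (2000), 363--458.

\end{thebibliography}

\end{document}
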